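\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\lk}{lk}

\title{Thin simplices via zero-sum sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A lattice polytope is thin if its local $h^*$-polynomial is zero. Kurylenko classified the thin simplices of dimension four. We classify those of dimension five, and the spanning ones in every dimension. We also show that a thin polytope has lattice width at most two, and that width two occurs only in even dimensions $d$, finitely often in each. For a simplex the volume then divides $2^d$. This proves Kurylenko's conjectures and extends his two width conjectures to polytopes. It follows that a lattice polytope whose dimension exceeds twice its degree is a Cayley polytope.
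\end{abstract}

\maketitle

\section{Introduction}

\subsection{Local $h^*$-polynomial}
Let $P\subset\R^d$ be a $d$-dimensional lattice polytope. We write $h^*(P,t)$ for the numerator of its Ehrhart series, $\deg P$ for the degree of this numerator, and $\vol(P)=h^*(P,1)$ for the normalized volume. Stanley \cite{St} defined the \emph{local $h^*$-polynomial}
\[ l^*(P,t)=\sum_{\varnothing\le Q\le P}(-1)^{d-\dim Q}\,h^*(Q,t)\,g_{[Q,P]^*}(t), \]
where $Q$ runs over the faces and $g$ is the toric $g$-polynomial. For a simplex with vertices $v_i$, it counts by height the lattice points in the open parallelepiped spanned by the vectors $(v_i,1)$. In general its coefficients are Hodge numbers of a generic hypersurface with Newton polytope $P$ \cite{BB,BM}. A survey is given in \cite{BKN}.

\subsection{Thin simplices}
The polytope $P$ is \emph{thin} if $l^*(P,t)=0$. Lattice pyramids are thin, and a free join is thin exactly when one of its factors is. Polytopes with $\deg P\le d/2$ are thin as well, and are called \emph{trivially thin}.

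Gelfand, Kapranov and Zelevinsky \cite[11.4.B]{GKZ} asked for a classification of thin simplices and gave it for $d\le2$. Borger, Kretschmer and Nill \cite{BKN} settled $d=3$. Kurylenko \cite{K} settled $d=4$, partly by computer: apart from free joins there are six sporadic simplices and one infinite family. Constructions of thin polytopes in higher dimensions were found by Selyanin \cite{Se} and by Kurylenko and Nill \cite{KN}.

We encode a $d$-simplex by a sequence $(a_0,\dots,a_d)$ that generates a finite abelian group $G$ and sums to zero. The order of $G$ is the volume, and the $a_i$ are essentially the columns of the generating matrices in \cite{K}. The details are in Section \ref{sec:setup}.

\subsection{Main results}
Our first result is the classification in dimension five. Its proof uses no computer.

\begin{thm}\label{thm:five}
A five-dimensional lattice simplex is thin if and only if it is a lattice pyramid, is isomorphic to one of the ten simplices in Table \ref{tab:sporadic}, or has, up to order, a sequence in one of the families
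\begin{align*}
\text{(I)}\quad&(u,\ v,\ u+v,\ x,\ y,\ -x-y), &&\langle u\rangle\oplus\langle v\rangle\cong\Z_2\oplus\Z_2,\\
\text{(II)}\quad&(u,\ u+v,\ u-v,\ v,\ x,\ -v-x), &&\langle u\rangle\oplus\langle v\rangle\cong\Z_3\oplus\Z_3,\\
\text{(III)}\quad&(u,\ u+v,\ v,\ 2u+v,\ x,\ v-x), &&\langle u\rangle\oplus\langle v\rangle\cong\Z_4\oplus\Z_2.
\end{align*}
Here $x,y$ are arbitrary elements of a finite abelian group containing $u$ and $v$. The ten simplices are pairwise non-isomorphic, are not free joins, and lie in none of the families.
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|l|c|}
\hline
Case & $G$ & Sequence & Volume\\ \hline
1 & $\Z_4^2$ & $(0,2),(0,2),(3,0),(3,3),(1,2),(1,3)$ & 16\\
2 & $\Z_4^2$ & $(1,0),(0,1),(3,3);\ (1,2),(2,3),(1,3)$ & 16\\
3 & $\Z_5^2$ & $(1,0),(0,1),(4,4);\ (1,2),(3,4),(1,4)$ & 25\\
4 & $\Z_9\oplus\Z_3$ & $(0,1),(3,1),(6,1);\ (7,2),(1,0),(1,1)$ & 27\\
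5 & $\Z_4\oplus\Z_8$ & $(2,0),(0,1),(2,7);\ (2,4),(1,1),(1,3)$ & 32\\
6 & $\Z_4\oplus\Z_8$ & $(2,4),(1,0),(1,4);\ (2,2),(0,1),(2,5)$ & 32\\
7 & $\Z_4\oplus\Z_8$ & $(2,4),(1,0),(1,4);\ (2,6),(0,1),(2,1)$ & 32\\
8 & $\Z_4^2\oplus\Z_2$ & $(0,0,1),(1,0,0),(3,0,1);\ (2,2,0),(0,1,0),(2,1,0)$ & 32\\
9 & $\Z_6^2$ & $(3,0),(0,5),(3,1);\ (2,0),(2,2),(2,4)$ & 36\\
10 & $\Z_6^2$ & $(3,2),(0,5),(3,5);\ (2,0),(2,2),(2,4)$ & 36\\ \hline
\end{tabular}
\medskip
\caption{Sporadic thin simplices for $d=5$.}\label{tab:sporadic}
\end{table}

In every dimension the thin simplices form finitely many families of this kind (Proposition \ref{prop:cores}). A simplex is \emph{spanning} if its lattice points affinely generate the lattice. For these we obtain an explicit description in all dimensions. It uses \emph{binary pairs} $(L,\beta)$, whose lattice $L$ arises from that of a unimodular simplex by adjoining $d$ midpoints, one at a time (Definition \ref{dfn:binary}).

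\begin{thm}\label{thm:spanning}
Let $\Delta$ be a spanning $d$-simplex that is not a free join, and let $L_\Delta$ be its lattice in barycentric coordinates. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Delta$ is thin;
\item[(b)] $L_\Delta\subseteq L$ for a binary pair $(L,\beta)$ with $\beta\in L$;
\item[(c)] $\deg\Delta\le d/2$.
\end{enumerate}
\end{thm}

Borger, Kretschmer and Nill asked whether every spanning thin polytope is trivially thin or a free join. This fails for polytopes of every dimension $d\ge5$, and was known to hold for simplices of dimension $4$ \cite{KN}. Theorem \ref{thm:spanning} proves it for all simplices.

\subsection{Width and questions}
Kurylenko \cite[\S1.4]{K} conjectured that thin simplices of lattice width at least $2$ do not exist in odd dimensions, and are finite in number in each even dimension. He also asked about general polytopes. Both statements hold in that generality.

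\begin{thm}\label{thm:width}
A thin lattice polytope $P$ of dimension $d\ge1$ has lattice width $1$ or $2$. If the width is $2$, then:
\begin{enumerate}
\item[(i)] $d$ is even;
\item[(ii)] $\vol(P)\le d^d(d+1)!$, so there are finitely many such $P$ up to isomorphism;
\item[(iii)] if $P$ is a simplex, then $\vol(P)$ divides $2^d$.
\end{enumerate}
\end{thm}

Twice the standard simplex shows that the width bound and (iii) are sharp for every even $d$. The theorem also settles the remaining question in \cite[\S1.4]{K} and the conjecture in \cite[\S2.5]{K}.

\begin{cor}\label{cor:spanning}
Spanning thin simplices that are not free joins exist only in even dimensions, and are finite in number in each. A spanning thin simplex of odd volume is a lattice pyramid.
\end{cor}

Haase, Nill and Payne \cite{HNP} proved that $P$ is a Cayley polytope once $d$ exceeds a quadratic function of $\deg P$. Dickenstein and Nill \cite{DN} conjectured that $d>2\deg P$ suffices, and proved this for smooth polytopes. Higashitani \cite{H} disproved the conjectured number of Cayley factors, leaving open whether there are always two. We show that there are.

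\begin{cor}\label{cor:cayley}
If $d>2\deg P$, then $P$ has lattice width $1$.
\end{cor}

Two things are not achieved here. First, we do not list the non-spanning thin simplices for $d\ge6$. A list for all $d$ would include a classification of the minimal blocking sets in projective spaces over prime fields. Second, we do not know the optimal bound in (ii).

\begin{question}
Does every thin $d$-polytope of width $2$ have volume at most $2^d$?
\end{question}

\subsection{Structure of the paper}
Section \ref{sec:sequences} treats simplices of any dimension. Its main tool is a product in a group algebra, a standard device of zero-sum theory \cite{O}. Section \ref{sec:five} proves Theorem \ref{thm:five}. Section \ref{sec:polytopes} passes from simplices to polytopes by contracting circuits. This step is inspired by Esterov's iterated circuits \cite{E}, and is close in spirit to the Lawrence twists of \cite{KN}.

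\section{Lattice simplices and zero-sum sequences}\label{sec:sequences}

\subsection{Setup}\label{sec:setup}
For a simplex $\Delta$ with vertices $v_0,\dots,v_d$ put
\[ L_\Delta=\Big\{x\in\R^{d+1}:\ \sum x_i(v_i,1)\in\Z^{d+1}\Big\}. \]
This lattice contains $\Z^{d+1}$, and the height $\height(x)=\sum x_i$ is integral on it. Every lattice with these two properties comes from a simplex, unique up to isomorphism \cite{BH}. The group $\Lambda_\Delta=L_\Delta/\Z^{d+1}$ has order $\vol(\Delta)$, and $h^*(\Delta,t)=\sum_{x\in\Lambda_\Delta}t^{\sum\{x_i\}}$.

We call a coset $\beta+L_\Delta\subset\R^{d+1}$ \emph{thin} if each of its vectors has an integer coordinate. Thus $\Delta$ is thin if and only if $L_\Delta$ is.

Characters take values in $\R/\Z$, and $\widehat G$ denotes the character group of $G$. A character $\chi$ \emph{kills} $a$ if $\chi(a)=0$. Let $G=\widehat{\Lambda_\Delta}$, and let $a_i\in G$ be the $i$th coordinate function. The $a_i$ generate $G$ and sum to zero. They determine $\Lambda_\Delta$ as the set of all $(\chi(a_0),\dots,\chi(a_d))$ with $\chi\in\widehat G$. Lattice pyramids correspond to sequences with a zero entry.

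By duality, $\sum u_ia_i=0$ holds exactly when the integers $u_i$ are the values of an integral affine function at the vertices. So $\Delta$ has width $1$ if and only if a proper non-empty subsequence sums to zero; compare \cite[\S2.6]{K}. We call a polytope \emph{wide} if it is a point or has width at least $2$.

\subsection{Cores}
A sequence $(a_i)$ in a finite abelian group $G$ is \emph{thin} if every character kills one of its entries. Equivalently, $\prod(1-X^{a_i})=0$ in the group algebra $\C[G]$. A \emph{core} is a thin sequence with no proper thin subsequence. Both notions depend only on the cyclic groups $\langle a_i\rangle$. In a core these groups are pairwise incomparable.

\begin{prop}\label{prop:cores}
A simplex is thin if and only if its sequence contains a core. Let $G$ be the group generated by a core of length $k$.
\begin{enumerate}
\item[(a)] We have $|G|\le k!$, so there are finitely many cores of each length. If $k=5$, then $|G|\le16$.
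\item[(b)] The integer $|G|$ has at most $k-1$ prime factors, counted with multiplicity.
\item[(c)] No non-trivial Sylow subgroup of $G$ is cyclic.
\end{enumerate}
\end{prop}

\begin{proof}
The first claim is immediate. The annihilators of the entries of a core form an irredundant cover of $\widehat G$ by $k$ subgroups with trivial intersection. A group with such a cover has order at most $k!$ \cite{Ne,T}, and at most $16$ if $k=5$ \cite{BFS}. If it is abelian, its order has at most $k-1$ prime factors \cite{Sz}. This gives (a) and (b).

For (c), let $G=G'\oplus G''$ with coprime orders and $G''$ cyclic. Fix a faithful character $\chi''$ of $G''$. For $\chi'\in\widehat{G'}$, the character $\chi'+\chi''$ can only kill entries that lie in $G'$ and are killed by $\chi'$. So the entries in $G'$ form a thin subsequence, and hence $G=G'$.
\end{proof}

\subsection{Lattice width}
Write $e(s)=\exp(2\pi i s)$, and $a_J=\sum_{j\in J}a_j$.

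\begin{lem}\label{lem:coset}
Let $\Delta$ be a $d$-simplex such that some coset $\beta+L_\Delta$ is thin.
\begin{enumerate}
\item[(a)] If $d\ge1$, then $\Delta$ has width at most $2$.
\item[(b)] If $\Delta$ is wide, then $\height(\beta)\equiv d/2\pmod 1$.
\end{enumerate}
\end{lem}

\begin{proof}
The element $\prod_j(1-e(\beta_j)X^{a_j})\in\C[G]$ vanishes at every character, so it is zero. The term with $X^{a_0}$ must cancel, so $a_J=a_0$ for some $J\ne\{0\}$. The vector $\mathbf 1_J-\mathbf 1_{\{0\}}$ is not constant and has entries in $\{-1,0,1\}$. This proves (a). If $\Delta$ is wide, the coefficient of $X^0$ is $1+(-1)^{d+1}e(\height\beta)$, which gives (b).
\end{proof}

\begin{prop}\label{prop:simplex}
If a $d$-simplex is thin and wide, then $d$ is even and its volume divides $2^d$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:coset}(b), $d$ is even. Put $Q_i=\prod_{j\ne i}(1-X^{a_j})$. The coefficient of $X^0$ in $Q_i$ is $1$, because the simplex is wide. Thinness gives $X^{a_i}Q_i=Q_i$. So the involution $X^a\mapsto X^{-a}$ sends $Q_i$ to $(-1)^dX^{a_i}Q_i=Q_i$.

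Write $G=G'\oplus G''$, with $G'$ a $2$-group and $G''$ of odd order. By the symmetry of $Q_i$, its coefficients at the elements of $G''$ have odd sum. Hence the image of $Q_i$ in $\C[G']$ is non-zero. So there is $\chi'\in\widehat{G'}$ that kills no $a_j$ with $j\ne i$.

For any $\chi''\in\widehat{G''}$, the character $\chi'+\chi''$ kills some $a_j$. The orders are coprime, so both $\chi'$ and $\chi''$ kill $a_j$, and therefore $j=i$. It follows that $a_i\in G'$ for all $i$, so $G$ is a $2$-group. The sequence is a core, since all $Q_i$ are non-zero. Now apply Proposition \ref{prop:cores}(b).
\end{proof}

\subsection{Spanning thin simplices}
Let $L\subset\R^I$ be the lattice of a simplex with vertices indexed by $I$. The \emph{points} of $L$ are its non-negative vectors of height $1$, that is, the lattice points of the simplex. So $L$ is spanning if its points generate it. Call a set $J\subseteq I$ \emph{connected} if the supports of the points supported in $J$ form a connected hypergraph on $J$. Call $L$ connected if $I$ is.

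A spanning lattice is a direct sum over its connected components. Hence a spanning simplex that is not a free join is connected. A connected simplex is wide: if $a_J=0$, then every point is supported in $J$ or in its complement.

\begin{proof}[Proof of Corollary \ref{cor:spanning}]
The first claim now follows from Proposition \ref{prop:simplex}. For the second, some connected factor is thin. It is wide and has volume $1$, so it is a point.
\end{proof}

\begin{dfn}\label{dfn:binary}
\emph{Binary pairs} $(L,\beta)$ are defined recursively. On a one-element set, $(\Z,0)$ is a binary pair. Let $(L_1,\beta_1)$ and $(L_2,\beta_2)$ be binary pairs on disjoint sets, and let $z_j$ be a point of $L_j$. Then
\[ L=L_1\oplus L_2+\Z\,\frac{z_1+z_2}{2},\qquad \beta=\beta_1+\beta_2+\frac{z_2}{2} \]
is a binary pair on the union.
\end{dfn}

\begin{prop}\label{prop:binary}
Let $L\subset\R^I$ be spanning and connected, with $L/\Z^I$ a $2$-group, and let $\beta+L$ be thin. Then there is a binary pair $(L^+,\beta^+)$ with $L\subseteq L^+$ and $\beta-\beta^+\in L^+$.
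\end{prop}

\begin{proof}
We use induction on $|I|$, the case $|I|=1$ being clear. Write $x_J$ for the restriction of $x$ to $J$. Partition $I$ into connected blocks $I_1,\dots,I_r$, with $r\ge2$ as small as possible. By minimality, a point that is not supported in one block meets every block. Call such points \emph{long}. They exist because $L$ is connected.

Let $L_j\subset\R^{I_j}$ be generated by the points supported in $I_j$. For $x\in\beta+L$ the set $x+\bigoplus L_j$ is thin, so some $x_{I_j}+L_j$ is thin. For this $j$, Lemma \ref{lem:coset}(b) gives
\begin{equation}\label{eq:block}
\height(x_{I_j})\equiv(|I_j|-1)/2\pmod 1 .
\end{equation}

Let $z$ be a long point. The numbers $s_j=\height(z_{I_j})$ are positive and sum to $1$. Let $m_j$ be the denominator of $s_j$; it is even, being a power of $2$. The integers $n$ for which $x+nz$ satisfies \eqref{eq:block} form a residue class modulo $m_j$ or the empty set. These sets cover $\Z$, and $1/m_j\le s_j$. So $s_j=1/m_j$, and the sets partition $\Z$.

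Consequently each $x\in\beta+L$ satisfies \eqref{eq:block} for exactly one index $j(x)$, and has an integer coordinate in $I_{j(x)}$. The index $j$ occurs for a proportion $1/m_j$ of $(\beta+L)/\Z^I$. Hence $m_j$ does not depend on $z$.

It follows that the image of $L$ under $x\mapsto(\height(x_{I_j})\bmod 1)_j$ is cyclic of even order, and that all long points map to the same generator. Let $K\subset L$ be the preimage of the subgroup of index $2$. Then $L=K+\Z z$. The group $K$ is generated by the $L_j$ and the sums of two long points, possibly equal.

Let $I'$ be the union of the blocks $I_{j(\beta+nz)}$ with $n$ even. Let $I''$ be its complement, which is the corresponding union for $n$ odd. Counting densities shows that every long point has height $1/2$ on $I'$ and on $I''$. So the projections $L'$ and $L''$ of $K$ to $\R^{I'}$ and $\R^{I''}$ are spanning. They are connected, because they contain the points $z'=2z_{I'}$ and $z''=2z_{I''}$.

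By the choice of $I'$, the cosets $\beta_{I'}+L'$ and $\beta_{I''}+z''/2+L''$ are thin. Induction gives a binary pair for each of them. Combining these two pairs along $z'$ and $z''$ gives $(L^+,\beta^+)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spanning}]
Propositions \ref{prop:simplex} and \ref{prop:binary}, with $\beta=0$, show that (a) implies (b). Trivially thin simplices are thin, so (c) implies (a).

To see that (b) implies (c), we show that $\sum\{x_i\}\le(|I|-1)/2$ for every binary pair on $I$ and every $x\in\beta+L$. In the recursion, $x$ lies in $(\beta_1+L_1)\oplus(\beta_2+L_2)+z_j/2$ for $j=1$ or $j=2$. Adding $z_j/2$ raises the sum of the fractional parts by at most $1/2$. The claim follows by induction.
\end{proof}

\section{Five-dimensional thin simplices}\label{sec:five}

\subsection{General strategy}
We consider a thin zero-sum sequence of length six, and distinguish cases by the length of its shortest core. Length $1$ gives the pyramids, lengths $3$ and $4$ give the families, and length $5$ gives Case 1. Length $6$ gives the other nine cases.

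\subsection{Cores of length at most five}

\begin{lem}\label{lem:short}
Up to isomorphism, order, and the choice of generators of the groups $\langle a_i\rangle$, the cores of length at most $5$ are $(0)$ and the following:
\[
\begin{array}{lll}
C_3: & \Z_2^2 & (1,0),(0,1),(1,1)\\
C_4: & \Z_3^2 & (1,0),(1,1),(1,2),(0,1)\\
C_4': & \Z_4\oplus\Z_2 & (1,0),(1,1),(0,1),(2,1)\\
C_5: & \Z_2^4 & e_1,e_2,e_3,e_4,\ e_1+e_2+e_3+e_4\\
C_5': & \Z_8\oplus\Z_2 & (1,0),(1,1),(2,1),(0,1),(4,1)\\
C_5'': & \Z_4^2 & (0,2),(1,0),(1,1),(1,2),(1,3)\\
C_5''': & \Z_4\oplus\Z_2^2 & (0,1,0),(2,1,0),(0,0,1),(1,0,0),(1,0,1).
\end{array}
\]
\end{lem}

\begin{proof}
By Proposition \ref{prop:cores}, the generated group $G$ has order at most $24$ and no non-trivial cyclic Sylow subgroup. So it is elementary abelian of exponent at most $2$, or one of the other five groups above.

In $\Z_2^r$ a sequence is thin exactly when the system $\chi(a_i)=1/2$ has no solution. This means that an odd number of entries sum to zero, which gives $(0)$, $C_3$ and $C_5$.

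In $\Z_3^2$, $\Z_4\oplus\Z_2$ and $\Z_8\oplus\Z_2$, every non-maximal cyclic subgroup lies in all cyclic subgroups of maximal order. So a generating core consists of generators of maximal cyclic subgroups. Each such subgroup is the kernel of a character, so all of them are needed. They suffice, since no kernel lies in $pG$, where $p$ is the prime dividing $|G|$. This gives $C_4$, $C_4'$ and $C_5'$.

In $\Z_4^2$ the kernels of the characters of order $4$ are the six cyclic subgroups of order $4$. So for each involution, a core contains either the involution or generators of both subgroups above it. To generate $G$, the second option must occur at least twice. This gives $C_5''$.

Finally let $G=\Z_4\oplus\Z_2^2$ and $2G=\{0,z\}$. The core has an entry of order $4$, so $z$ is not an entry. Characters with $\chi(z)\ne0$ kill only involutions. Hence $z$ and the involutions of the core form a thin sequence, and $z=b_1+b_2$ for two entries $b_1,b_2$. The image of the core in $G/\langle z\rangle\cong\Z_2^3$ is thin, so three entries sum to $0$ or $z$.

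If these three are involutions, one of them is $b_1$ or $b_2$. Exchanging $b_1$ and $b_2$ if necessary gives a copy of $C_3$, which is impossible. So two of the three have order $4$. Together with $b_1,b_2$ they form a thin sequence, which is then the whole core. As it generates $G$, it is $C_5'''$.
\end{proof}

\begin{prop}\label{prop:short}
A zero-sum sequence of length six without a zero entry contains a core of length $3$ or $4$ exactly when it is of type (I), (II) or (III). If its shortest core has length $5$, it is Case 1.
\end{prop}

\begin{proof}
The core $C_3$ gives (I). For $C_4$ there are $16$ choices of signs. The stabilizer of the displayed choice in $\mathrm{GL}_2(\Z_3)$ fixes the sum $(0,1)$, so it has order $3$. Since $48/3=16$, all choices are equivalent, and we get (II). For $C_4'$, name the entries of order $4$ as $u$ and $u+v$. This gives (III).

Each displayed core of length $5$ sums to zero, and other generators are odd multiples of the displayed ones. So the sixth entry $a$ is a non-zero element of $2G$. This excludes $C_5$. For $C_5'''$, the element $a=z$ creates a copy of $C_3$. For $C_5'$, the element $a=(4,0)$ creates $C_3$, and $a=\pm(2,0)$ creates $C_4'$. For $C_5''$, the elements $a=(2,0)$ and $a=(2,2)$ create $C_4'$.

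There remains $C_5''$ with $a=(0,2)$. If $(1,j)$ is replaced by its negative for $j\in J$, then $a=(2|J|,2\sum_{j\in J}j)$. So $J$ consists of two consecutive residues modulo $4$. A shear makes $J=\{0,1\}$, which is Case 1.
\end{proof}

\subsection{Cores of length six}
By Proposition \ref{prop:simplex}, a zero-sum core of length six has a proper zero-sum subsequence. Its entries generate incomparable subgroups, so it splits into two zero-sum triples $T=(a,b,c)$ and $T'=(a',b',c')$.

Let the triples generate $B$ and $B'$, and put $D=B\cap B'$. Let $\Theta\subseteq\widehat D$ be the set of characters all of whose extensions to $B$ kill an entry of $T$. Define $\Theta'$ likewise. Characters of $G=B+B'$ are pairs of characters that agree on $D$. So thinness means
\begin{equation}\label{eq:theta}
\Theta\cup\Theta'=\widehat D ,
\end{equation}
and for a core neither set is all of $\widehat D$. The \emph{type} of a triple is the number of its entries in $D$, which is $0$, $1$ or $3$.

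\begin{lem}\label{lem:triple}
Let $T$ have type $1$, with $a\in D$. Then $\Theta$ consists of the characters that kill $a$ and at most one further character $\psi_0$. If $\psi_0$ occurs, then $[B:D]=2$, $D=\langle a,2b\rangle$, $\psi_0(a)=\frac12$ and $\psi_0(2b)=0$.

Let $T$ have type $0$, with $\Theta\ne\varnothing$. After reordering, one of the following holds:
\begin{enumerate}
\item[($\alpha$)] $[B:D]=4$, $D=2B$ and $\Theta=\{0\}$;
\item[($\beta$)] $[B:D]=4$, $D=\langle c-b,4b\rangle$ and $\Theta=\{\psi\}$, with $\psi(c-b)=\frac12$, $\psi(4b)=0$;
\item[($\gamma$)] $[B:D]=3$, $D=\langle c-b,3b\rangle$ and $\Theta=\{\pm\psi\}$, with $\psi(c-b)=\frac13$, $\psi(3b)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
In type $1$, the extensions $\chi$ of $\psi$ take $[B:D]$ equally spaced values at $b$. If $\psi\in\Theta$ and $\psi(a)\ne0$, these values must all lie in $\{0,-\psi(a)\}$. The claim follows.

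In type $0$, the extensions of $\psi\in\Theta$ form a coset of $\widehat{B/D}$. It is covered by three cosets, whose indices are the orders of $a,b,c$ in $B/D$. Each order divides the least common multiple of the other two, and their reciprocals sum to at least $1$. So the orders are $(2,2,2)$, $(2,4,4)$, $(3,3,3)$ or $(2,3,6)$.

In the first case we have three lines covering $\Z_2^2$. They are concurrent, and the common point is the zero character. This is ($\alpha$). In the other cases the three cosets must be disjoint. So any two of the images of $a,b,c$ generate subgroups that intersect non-trivially. This leaves the images $(2,1,1)$ in $\Z_4$ and $(1,1,1)$ in $\Z_3$. Starting from an extension that kills $b$, the covering condition gives the stated values of $\psi$.
\end{proof}

\begin{prop}\label{prop:six}
Every zero-sum core of length six is one of Cases 2--10.
\end{prop}

\begin{proof}
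We begin with two remarks. If $T$ has type $1$, then $\psi_0$ occurs and $\psi_0\notin\Theta'$, since otherwise $(a,a',b',c')$ would be thin. Next, let $W\subset\widehat B$ be the set of characters that kill no entry of $T$. It is non-empty and has no element of order at most $2$. Any two entries generate $B$. So if $m_a,m_b,m_c$ are the orders of the entries, then
\begin{equation}\label{eq:W}
|W|=|B|\,(1-1/m_a-1/m_b-1/m_c)+2 .
\end{equation}
We now go through the pairs of types.

\smallskip
\emph{Types $(3,3)$.} Here $G=B=B'\cong\Z_g\oplus\Z_h$ with $g\mid h$, and $g$ divides the order of every entry. The sets $W$ and $W'$ are disjoint, so we may assume $|W|\le|G|/2$. By \eqref{eq:W},
\[ 1/m_a+1/m_b+1/m_c\ge1/2+2/(gh). \]
Hence $g\le5$. By Proposition \ref{prop:cores}(c), $G$ is a non-cyclic $p$-group, so two entries of each triple have order $h$.

Suppose $h>g$. For $g\ge3$ the inequality fails. For $g=2$ there are only two cyclic subgroups of order $h$, while we need four. So $h=g$. We need six cyclic subgroups of order $g$, so $g$ is $4$ or $5$.

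Normalize $T=((1,0),(0,1),(-1,-1))$. Then $T'$ is a unit multiple $uT_0'$ of the second triple $T_0'$ in Case 2 or 3. Swapping the coordinates changes $u$ to $-u$, which settles $g=4$. For $g=5$, the matrix $R$ with columns $(1,2)$ and $(3,4)$ satisfies $RT=T_0'$ and $R^2=2$. So $3R$ maps the pair $\{T,T_0'\}$ to $\{3T_0',T\}$, and all units are equivalent.

\smallskip
\emph{Types $(3,1)$.} The character $\psi_0'$ has order $2$ and lies in $W$. This is impossible.

\smallskip
\emph{Types $(3,0)$.} We have $W\subseteq\Theta'$. So $T'$ satisfies ($\gamma$), and $W=\{\pm\psi\}$ with $\psi$ of order $3$. Thus $3$ divides $m_a,m_b,m_c$, and \eqref{eq:W} forces them to equal $3$. Hence $D=B\cong\Z_3^2$. The element $3b'$ generates $\ker\psi$. After possibly swapping $b'$ and $c'$, the triple $T$ is the coset $c'-b'+\langle3b'\rangle$. In the basis $b',\,c'-b'$ this is Case 4.

\smallskip
\emph{Types $(1,1)$.} Exactly two characters of $D$ kill neither $a$ nor $a'$, namely $\psi_0\ne\psi_0'$. Both have order $2$, so they agree on $E=\langle a,a'\rangle$. Hence $[D:E]=2$, and exactly one character of $E$ kills neither $a$ nor $a'$. The number of such characters is $|E|(1-1/m_a-1/m_{a'})+1$. So $E\cong\Z_2^2$ and $|D|=8$.

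Since $D=\langle a,2b\rangle=\langle a',2b'\rangle$, the elements $b$ and $b'$ have order $8$, and $a'=a+4b$. From $\psi_0'(2b)=\frac12$ and $\psi_0'(2b')=0$ we get $2b'=\pm2b+a$. Swapping $b$ and $c$ if necessary makes the sign positive. Now $|G|=32$, and in the basis $b'-b,\,b$ this is Case 5.

\smallskip
\emph{Types $(1,0)$.} Pick $\psi_1\in\Theta'\setminus\Theta$. It is non-zero. If it had order $3$, then $\psi_0+\psi_1$ would violate \eqref{eq:theta}. So $T'$ satisfies ($\beta$). Exactly two characters of $D$ do not kill $a$, and both have order $2$. Thus $D\cong\Z_2^2$, with basis $a,2b$, and $\ker\psi_1=\{0,a+2b\}$. Therefore $4b'=a+2b$, and $c'-b'$ equals $a$ or $2b$. Again $|G|=32$. In the basis $b,b'$ these are Cases 6 and 7.

\smallskip
\emph{Types $(0,0)$.} One triple, say $T$, satisfies ($\alpha$), because the zero character is covered. Then $T'$ satisfies ($\beta$) with $|D|=2$, or ($\gamma$) with $|D|=3$.

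In the first case let $D=\{0,z\}$. After reordering $T$ we have $(2a,2b,2c)=(0,z,z)$. Moreover $4b'=0$ and $c'=b'+z$. In the basis $b,b',a$ this is Case 8.

In the second case $B'\cong\Z_3^2$, the triple $T'$ is a coset of $D$, and $B\cong\Z_2^2\oplus D$. The $D$-components of $T$ are $(0,t,-t)$ or $(t,t,t)$ for a generator $t$ of $D$. These are Cases 9 and 10.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:five}]
By Propositions \ref{prop:short} and \ref{prop:six}, the list is complete. The families and Case 1 contain cores. In Cases 2 and 3 all maximal cyclic subgroups occur, and Cases 4--10 satisfy \eqref{eq:theta} by construction. So all of them are thin.

A non-zero core of length at most $4$ has four entries of order $3$, or two distinct involutions whose sum is an entry or twice an entry. Neither happens in Table \ref{tab:sporadic}. So the ten simplices lie in no family. They are not free joins either, since a thin factor would have five vertices and leave a zero entry.

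The group and the orders of the entries distinguish all cases except 6 and 7. In Case 6, but not in Case 7, the two entries of order $8$ differ by an entry.
\end{proof}

\section{Thin polytopes}\label{sec:polytopes}

\subsection{Two tools}
The first tool is due to Katz and Stapledon \cite[Theorem 6.1, Lemma 7.12]{KS}; see also \cite[\S2]{BKN}. For a lattice triangulation $\cT$ of $P$,
\begin{equation}\label{eq:KS}
l^*(P,t)=\sum_{F\in\cT}l^*(F,t)\,l_P(\cT,F).
\end{equation}
The empty simplex is included, with $l^*=1$. The local $h$-polynomials $l_P(\cT,F)$ have non-negative coefficients, and they are determined by the recursion
\begin{equation}\label{eq:localh}
h(\lk_\cT F)=\sum_{F\subseteq Q\le P}l_Q(\cT|_Q,F)\,g_{[Q,P]} .
\end{equation}
Here $g_{[P,P]}=1$, and $\deg g_{[Q,P]}<(\dim P-\dim Q)/2$ for $Q\ne P$.

For the second tool let $d\ge2$. Let $Z\subset(\C^*)^d$ be defined by a non-degenerate Laurent polynomial with Newton polytope $P$. Then $l^*(P,1)=\dim\mathrm{Gr}^W_{d-1}H^{d-1}_c(Z)$ by \cite{BB,BM}; see also \cite[\S2]{KN}. We use the following standard consequence.

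\begin{lem}\label{lem:form}
The polytope $P$ is thin if and only if the intersection form on $H_{d-1}(Z,\mathbb Q)$ is zero.
\end{lem}

\begin{proof}
Let $\bar Z$ be a smooth closure of $Z$ in a smooth projective toric variety. The image $V$ of $H_{d-1}(Z)\cong H_c^{d-1}(Z)$ in $H^{d-1}(\bar Z)$ is a Hodge substructure isomorphic to $\mathrm{Gr}^W_{d-1}H_c^{d-1}(Z)$. An ample class of the toric variety restricts to zero on $Z$, so $V$ is primitive. By the Hodge--Riemann relations the cup product is non-degenerate on $V$. Hence the intersection form has rank $l^*(P,1)$.
\end{proof}

\subsection{Contracting circuits}

\begin{lem}\label{lem:contract}
Let $\cA\subset\Z^{d-k}\times\Z^k$ be a finite set whose convex hull is thin of dimension $d\ge2$. Let $\pi$ be the first projection, and let $p\in\pi(\cA)$. Suppose that a Laurent polynomial $q(x)$, supported on $\{w:(p,w)\in\cA\}$, equals $\xi_1^{m_1}+\dots+\xi_k^{m_k}$ in some analytic coordinates centered at $x=\mathbf 1$. Then the set
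\[ \cA^+=(\pi(\cA)\times\{0\})\cup\{(p,m_je_j):1\le j\le k\} \]
also has a thin convex hull.
\end{lem}

\begin{proof}
For generic $f_0(y)$ with support $\pi(\cA)$, the polynomial $f^+=f_0(y)+y^p\sum\xi_j^{m_j}$ is non-degenerate with support $\cA^+$. Suppose that $\conv\cA^+$ is not thin. By Lemma \ref{lem:form}, the hypersurface $\{f^+=0\}\subset(\C^*)^d$ carries two compact cycles with non-zero intersection number. They lie in a relatively compact open subset $U$ of the torus.

Choose $f_1(y,x)$ supported on $\cA$ with $f_1(y,\mathbf 1)=f_0(y)$. Let $x=\varphi(\xi)$ be the given coordinates, and put
\[ f_\varepsilon=f_1+\varepsilon^{-1}y^pq(x),\qquad
\Phi_\varepsilon(y,\xi)=\big(y,\varphi(\varepsilon^{1/m_1}\xi_1,\dots,\varepsilon^{1/m_k}\xi_k)\big). \]
For small $\varepsilon>0$, the map $\Phi_\varepsilon$ is an open embedding of $U$ into the torus. Moreover $f_\varepsilon\circ\Phi_\varepsilon\to f^+$ uniformly on $U$. We may perturb each $f_\varepsilon$ to a non-degenerate polynomial with support $\cA$ without losing this convergence.

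By the implicit function theorem, for small $\varepsilon$ a neighbourhood of the two cycles in $\{f^+=0\}$ embeds as an open subset of $\{f_\varepsilon=0\}$, preserving orientation. The intersection number is unchanged. This contradicts Lemma \ref{lem:form}.
\end{proof}

Let $c=(c_w)$ be an affine relation on a set that affinely spans $\R^k$. The polynomial $q_c=\sum c_wx^w$ vanishes to second order at $\mathbf 1$. In logarithmic coordinates its Hessian is $\sum c_w\,w\otimes w$. Therefore
\begin{equation}\label{eq:hess}
\xi\text{ lies in the kernel of the Hessian}\iff(c_w\langle w,\xi\rangle)_w\text{ is an affine relation.}
\end{equation}

A \emph{circuit} is a minimal affinely dependent set. A circuit of dimension $k$ has $k+2$ points and, up to scaling, one relation, whose coefficients are all non-zero. By \eqref{eq:hess} its Hessian is non-degenerate. So by the Morse lemma, Lemma \ref{lem:contract} applies with all $m_j=2$ to the projection along any circuit $C\subseteq\cA$.

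We say that $\cA^+$ arises by \emph{contracting} $C$. Contraction lowers the number of points and keeps the dimension. It preserves wideness, because an integral affine function of width $1$ on $\cA^+$ is constant in the directions $e_j$ and so pulls back to $\cA$.

\begin{prop}\label{prop:parity}
A wide thin polytope has even dimension. It is not a pyramid whose apex has odd lattice distance $N>1$ from the base.
\end{prop}

\begin{proof}
The case $d\le1$ is clear. Otherwise start with the vertex set and contract circuits until none is left. The result is a wide thin simplex of the same dimension. The apex of a pyramid lies in no circuit and keeps its distance from the base. So in the pyramid case, $N$ divides the volume of this simplex. Both claims follow from Proposition \ref{prop:simplex}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cayley}]
If $d$ is odd, then $P$ is trivially thin, and Proposition \ref{prop:parity} applies. Let $d$ be even. The polytopes $P$ and $P\times[0,2]$ have the same codegree, that is, the same first dilate with an interior lattice point. So $P\times[0,2]$ has degree $\deg P+1\le d/2$ and odd dimension $d+1$. It therefore has width $1$, and so does $P$.
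\end{proof}

\subsection{The width bound}

\begin{prop}\label{prop:two}
A thin polytope $P$ of positive dimension has width at most $2$.
\end{prop}

\begin{proof}
We may assume $d\ge2$. For a full-dimensional set $\cB\subset\Z^k$ and $p_1,\dots,p_r\in\cB$, put
\[ \cB[p_1,\dots,p_r]=(\cB\times\{0\})\cup\{(p_l,2e_l):1\le l\le r\}\subset\Z^{k+r}. \]
We call the last $r$ points the apexes. Contracting a circuit of $\cB$ gives a set of the same form, with $\cB$ replaced by a lattice projection. Start with the vertices of $P$ and $r=0$. Contract circuits of dimension less than $\dim\cB$ for as long as possible.

We arrive at a thin polytope $P^+=\conv\cB[p_1,\dots,p_r]$. Here $k\ge1$, any $k+1$ points of $\cB$ are affinely independent, and $P$ projects onto $\conv\cB$. It suffices to show that $\cB$ has width at most $2$. Put
\[ \Gamma=\Big\{\lambda\in(\R/\Z)^{\cB}:\ \sum_{b}\lambda_b(b,1)+\tfrac12\sum_l(p_l,1)\in\Z^{k+1}\Big\}. \]

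\emph{Case $|\cB|=k+1$.} A vector in $\Gamma$ with no zero coordinate, together with coefficients $\frac12$ at the apexes, would contribute to $l^*(P^+,t)$. So $\Gamma$ defines a thin coset, and Lemma \ref{lem:coset}(a) applies.

\smallskip
\emph{Case $|\cB|=k+2$.} Let $c$ be the primitive integer relation on $\cB$, and split $\cB=\cB_+\sqcup\cB_-$ by its signs. For $\lambda\in\Gamma$ let $J_\pm$ be the set of zero coordinates in $\cB_\pm$. We claim that $|J_+|=|J_-|$.

Suppose that $|J_+|>|J_-|$. Let $\cT$ be the triangulation of $P^+$ whose maximal simplices omit one point of $\cB_+$. Let $F\in\cT$ be the cell that omits exactly $J_+\cup J_-$. As in the first case, $l^*(F,t)\ne0$. The link of $F$ is the join of the simplex $J_-$ and the boundary of the simplex $J_+$. So its $h$-polynomial $h$ has degree $|J_+|-1$.

If $J_-=\varnothing$, then $F$ lies in no proper face, and $l_{P^+}(\cT,F)=h$. Otherwise $F$ is a face, and all proper faces containing it are cells of $\cT$. Then \eqref{eq:localh} reads $h=l_{P^+}(\cT,F)+g_{[F,P^+]}$, where
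\[ \deg g_{[F,P^+]}<(|J_+|+|J_-|-1)/2\le|J_+|-1 . \]
In both cases $l_{P^+}(\cT,F)\ne0$, which contradicts \eqref{eq:KS}. By symmetry, the claim follows.

Apply the claim to $\lambda+sc\in\Gamma$ for all real $s$. It shows that the polynomials
\[ \prod_{b\in\cB_+}\big(1-e(\lambda_b)\zeta^{c_b}\big)\quad\text{and}\quad\prod_{b\in\cB_-}\big(1-e(-\lambda_b)\zeta^{-c_b}\big) \]
in $\zeta$ have the same roots with the same multiplicities. So they are equal. Let $m=\min|c_b|$ and compare the coefficients of $\zeta^m$. This gives $\sum_{c_b=m}e(\lambda_b)=\sum_{c_b=-m}e(-\lambda_b)$ for all $\lambda\in\Gamma$.

The set $\Gamma$ is a coset of a group, and distinct characters are linearly independent. So for some $b\ne b'$ and some sign, $\lambda_b\pm\lambda_{b'}$ is constant on $\Gamma$. By duality, $\mathbf 1_{\{b\}}\pm\mathbf 1_{\{b'\}}$ is the restriction to $\cB$ of an integral affine function. It has width $1$ or $2$.

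\smallskip
\emph{Case $|\cB|\ge k+3$.} We show that this cannot occur. Choose $k+3$ points of $\cB$. Their complex affine relations form a plane, on which the Hessian determinant of $q_c$ is a form of degree $k$. A non-zero relation with a zero coefficient belongs to a $k$-dimensional circuit, and there the form does not vanish. So the form has finitely many projective zeros, and at such a zero $c$ all coefficients are non-zero. Fix this $c$. By \eqref{eq:hess}, the Hessian has corank $1$.

The critical point $\mathbf 1$ of $q_c$ is isolated. Indeed, the points $x$ of a critical curve through $\mathbf 1$ would give infinitely many non-proportional relations $(c_wx^w)$ with degenerate Hessian. Hence $q_c=\xi_1^m+\xi_2^2+\dots+\xi_k^2$ in suitable coordinates, with $m\ge3$.

Apply Lemma \ref{lem:contract} to $\cB[p_1,\dots,p_r]$ and the projection along $\cB$. It shows that $\conv(0,me_1,2e_2,\dots,2e_d)$ is thin. This simplex is wide and has volume greater than $2^d$, contrary to Proposition \ref{prop:simplex}.
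\end{proof}

\subsection{The volume bound}

\begin{prop}\label{prop:volume}
Let $P$ be wide and thin. Let $F\subseteq P$ be a lattice simplex of positive dimension, with facets $F_i$. Then $\vol(F)\le\sum_i\vol(F_i)$.
\end{prop}

\begin{proof}
Suppose not. In a coset of $\Lambda_F$, at most $\vol(F_i)$ elements have $i$th coordinate zero. Hence no coset of $L_F$ is thin.

Let $\pi$ be the lattice projection along $F$, and put $P'=\pi(P)$ and $p=\pi(F)$. The polytope $P'$ is wide. Give the vertices of $F$ height $0$, and the remaining vertices of $P$ generic heights close to $1$. This defines a regular triangulation $\cT$ of $P$ in which $F$ is a cell.

The link of $F$ is the regular triangulation of the vectors $\pi(v)-p$ with the same heights. It refines the fan over the faces of $P'$ that do not contain $p$. So the joins $p*\pi(E)$, for $E\in\lk_\cT F$, together with their faces, form a triangulation $\cT'$ of $P'$.

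Let $N$ be an odd prime larger than the volumes of all cells of $\cT'$. Put
\[ \hat P=\conv\big(P'\times\{0\},\,(p,N)\big), \]
and let $\hat\cT$ be the cone over $\cT'$. The polytope $\hat P$ is wide, so by Proposition \ref{prop:parity} it is not thin. Hence some cell $\hat E\in\hat\cT$ gives a non-zero term in \eqref{eq:KS}.

This cell contains $(p,N)$. Indeed, the terms of the cells in the base do not depend on $N$, and they vanish for $N=1$ because lattice pyramids are thin. The cell also contains $(p,0)$. Otherwise a lattice point of its open parallelepiped would project to an element of order divisible by $N$ in the group $\Lambda$ of a cell of $\cT'$. So $\hat E$ is the join of the edge $\hat F=\{p\}\times[0,N]$ and $\pi(E)$, for some $E\in\lk_\cT F$.

Since $l^*(\hat E,t)\ne0$, there are numbers $0<\lambda_v<1$, indexed by the vertices $v$ of $E$, such that $\sum\lambda_v(\pi(v)-p)$ is integral. Consider the coefficient vectors on the vertices of $F$ that complete $\sum\lambda_v(v,1)$ to a lattice vector. They form a coset of $L_F$, which is not thin. So $l^*(F*E,t)\ne0$.

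Finally, the faces of $P$ containing $F$ correspond to the faces of $P'$ containing $p$, and these correspond to the faces of $\hat P$ containing $\hat F$. The correspondence respects codimensions and the links of $F*E$ and $\hat E$. So \eqref{eq:localh} gives $l_P(\cT,F*E)=l_{\hat P}(\hat\cT,\hat E)\ne0$. By \eqref{eq:KS}, $P$ is not thin, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:width}]
Propositions \ref{prop:two}, \ref{prop:parity} and \ref{prop:simplex} give everything except (ii). By Proposition \ref{prop:volume} and induction, every lattice $j$-simplex in $P$ has volume at most $(j+1)!$.

Let $S$ be a $d$-simplex of maximal volume among those spanned by vertices of $P$. The barycentric coordinates with respect to $S$ are at most $1$ on $P$. So $P$ lies in a translate of $-dS$, and $\vol(P)\le d^d(d+1)!$. Up to isomorphism, there are only finitely many lattice polytopes of given dimension and bounded volume \cite{LZ}.
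\end{proof}

\end{document}
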